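\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Contention Resolution Beyond Throughput 0.4878}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the classical shared channel, packets that are sent together are all lost. For more than forty years, the best throughput known for this channel, with collision detection and one packet per device, has been $0.4878$. The known ways to do better require the receiver to extract something from a collision, as in the Coded Radio Network Model of Bender, Gilbert, Kuhn, Kuszmaul, and M\'edard~\cite{BGKKM}.

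We pass this mark while extracting nothing from collisions. We assume only that a packet which gets through is heard, as is customary in the study of radio networks, and our protocol reads a single bit of it. The Blended Splitting Algorithm is stable under Poisson arrivals of rate $0.49$. It sustains the same rate against an adaptive adversary, with backlog and latency linear in the adversary's window size. The algorithm does not resolve a collision in isolation. It sends a slice of the collided packets together with fresh ones, which makes the number of senders less variable than a Poisson variable. The proof is a potential-function argument whose numerical part fits in two small tables.
\end{abstract}

\section{Introduction}

In the \defn{contention-resolution} problem, packets arrive over time at separate devices and must be sent over one slotted channel~\cite{Abramson,Metcalfe,Chlebus,Survey}. A slot with exactly one sender delivers a packet. A slot with no sender is silent, and a slot with two or more is a collision. The basic question is how high an arrival rate, or \defn{throughput}, a protocol can sustain.

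The first answer was $1/e$, the throughput of slotted ALOHA. Tree algorithms improved on it by repeatedly splitting the set of colliding packets~\cite{Capetanakis,TM78}. Gallager~\cite{Gallager78} and Tsybakov and Mikhailov~\cite{TM80} refined the splitting to reach $0.487$, and Mosely and Humblet~\cite{MH} optimized the interval sizes to obtain $0.48776$. Vvedenskaya and Pinsker~\cite{VP} showed that this is not quite optimal, by a modification that gains $3.6\times10^{-7}$ (see~\cite{Gallager85}). To our knowledge there has been no improvement since, and a 2025 monograph still reports this value as the state of the art~\cite{ARF}. The best published upper bound is $0.568$~\cite{TL}.

\paragraph{Higher throughput has required better receivers.}
Bender, Gilbert, Kuhn, Kuszmaul, and M\'edard~\cite{BGKKM} asked how much throughput modern radios make possible. In their Coded Radio Network Model, a slot is useful if it has at most $\kappa$ senders, and they achieve throughput $1-5/\ln\kappa$ under adversarial arrivals. This guarantee is meaningful only for large $\kappa$. At $\kappa=1$ their model is the classical channel, for which the best adversarial throughput they cite is $1/e-\varepsilon$~\cite{CJP}. The other known routes past $0.4878$ also look inside collisions, by counting the senders~\cite{Pippenger,GPK} or by cancelling interference~\cite{YG}.

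\paragraph{A success says more than ``success.''}
The record protocols use only the ternary outcome of each slot. But a successful packet is received, and in the usual radio-network model its contents, including a sender identifier or control bits, are available to everyone who listens~\cite{Survey}. This needs no new hardware. It also looks useless, since it describes a packet that has just left the system. We ask: \emph{can hearing the successful packets raise the throughput above what splitting algorithms achieve?}

\paragraph{Results.}
It can, and one bit per packet is enough.

\begin{theorem}\label{thm:main}
There are constants $C,c>0$ for which the following holds. Suppose that either
\begin{enumerate}[noitemsep,label=(\alph*)]
\item arrivals are Poisson with rate at most $0.49$, in which case let $w=1$; or
\item an adaptive adversary injects at most $0.49\,w$ packets in every window of $w$ slots.
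\end{enumerate}
Fix any slot $t$ and any $z\ge0$. Under the Blended Splitting Algorithm, with probability at least $1-Ce^{-cz}$:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item at most $C(w+z)$ packets are in the system at slot $t$; and
\item every packet that arrives in slot $t$ is delivered within $C(w+z)$ slots.
\end{enumerate}
\end{theorem}

\noindent The throughput bound is Theorem~\ref{thm:throughput}, and Section~\ref{sec:latency} derives Theorem~\ref{thm:main} from it. In case (a), the expected backlog and delay are bounded uniformly in time, so the protocol is stable. In case (b), the algorithm does not know $w$, and a linear dependence on $w$ is unavoidable.

The idea is that a collision is worth more than the packets in it. A slot filled with fresh packets has a Poisson number of senders, and it fails both when that number is too small and when it is too large. A set that has just collided usually holds exactly two packets, so a slice of it has a \emph{less variable} count. Splitting algorithms spend this predictability on the collided set alone. We spend it on fresh packets too, by sending the slice and a fresh set in the same slot. If the slot succeeds, we must know which of the two supplied the packet, and that is what the bit tells us.

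Three limitations should be stated. We do not determine the capacity of the channel, and we close only about $18\%$ of the distance from $0.48776$ to $1/2$. We do not know whether $0.49$ is achievable with bare ternary feedback. Finally, $0.49$ is close to the limit of our algorithm, so the constant $C$ is very large.

\paragraph{Other related work.}
Upper bounds for ternary feedback began with Pippenger's $0.744$~\cite{Pippenger} and were lowered by, among others, Molle~\cite{Molle}, Mikhailov and Tsybakov~\cite{MT81}, and Tsybakov and Likhanov~\cite{TL}. For first-come first-served protocols the bound is $1/2$~\cite{PTW}. Listening matters: Goldberg and Lapinskas recently proved that every backoff protocol is unstable at every positive Poisson rate~\cite{GL}. On the coded side, tree splitting has been combined with physical-layer network coding~\cite{GSP}.

Our algorithm keeps several older ideas. Returning an unexamined interval to the fresh supply is from~\cite{Gallager78,TM80}, and skipping a slot that is certain to collide is due to Massey~\cite{Massey}. Estimating the size of a batch before resolving it goes back to~\cite{GFL}, and doing so by resolving a random sample is from Cidon and Sidi~\cite{CS}. Letting newcomers synchronize on a run of silent slots follows Humblet~\cite{Humblet}. The adversarial arrival model is that of~\cite{BGKKM}. What is new here is the blended round of Section~\ref{sec:algorithm} and its analysis.

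\section{Radio Network Model}\label{sec:model}

Time is divided into slots. Each packet has its own device and private random bits. Packets have no identifiers and no global clock, and they know nothing about the arrival process. A packet listens in every slot from its arrival until its delivery.

In each slot, any packet may transmit, and it attaches a \defn{header} of one bit. All listeners learn the outcome:
\begin{itemize}[noitemsep]
\item \defn{silence}, if no packet transmits;
\item \defn{success}, if exactly one does. That packet is delivered and leaves, and the listeners learn its header;
\item \defn{collision}, if two or more do. Nothing else is learned.
\end{itemize}
Apart from the header, this is the Coded Radio Network Model with $\kappa=1$. An adaptive adversary sees the entire past, but not future random choices.

\paragraph{Example.}
Suppose a set $B$ is known to hold exactly two packets. Each joins a slice $X$ independently with probability $0.28$, and $X$ transmits together with some unrelated packets. If the slot succeeds and the sender came from $X$, then one packet of $B$ remains, and it can be delivered in the next slot. If the sender came from elsewhere, then two remain, and the same next slot would be wasted. The header separates these cases.

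\paragraph{Practicalities.}
On a broadcast channel, every listener receives the header along with the packet. With a base station, the acknowledgment can echo it. Below, packets choose random labels, and the header is a function of the sender's label and the public history. So an acknowledgment that names the delivered packet by its label also suffices. Labels are real numbers, but their bits can be sampled as needed.

\section{Blended Splitting Algorithm}\label{sec:algorithm}

The algorithm has three layers. The \emph{core} determines the throughput. A \emph{batch} procedure supplies the core with packets at the right density, and \emph{admission control} groups arrivals into batches.

\paragraph{Regions.}
In the core, each packet has a label in $[0,\infty)$, and the labels have density about one. A \defn{region} is a finite union of intervals. Its \defn{size} is its total length, and its \defn{count} is the number of undelivered packets with labels in it. To \defn{probe} a region is to have those packets transmit.

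The core maintains a \defn{pool}, which starts as the whole line, and a stack of disjoint \defn{pending} regions, which starts empty. Every pending region is known to have count at least two. To \defn{draw} a region is to remove the leftmost part of the pool of the required size. All of this state is a function of the feedback, so all participating packets agree on it.

\paragraph{Types of rounds.}
The core runs in \defn{rounds} of one to four slots. Each round first chooses regions $X$ and $Y$.
\begin{itemize}[noitemsep]
\item In an \defn{opening round}, which occurs when nothing is pending, draw $X$ of size $0.59$ and then $Y$ of size $0.68$.
\item In a \defn{blended round}, pop a pending region $B$. Let $X$ be the leftmost $28\%$ of $B$ by size, and let $R=B\setminus X$. Draw $Y$ of size $0.62$.
\end{itemize}
Let $i$ and $j$ be the counts of $X$ and $Y$ at this moment. The round proceeds as follows.
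\begin{enumerate}
\item Probe $X\cup Y$. Each sender's header says whether its label is in $X$. If there is no collision, then $i$ and $j$ are now known; go to Step 4.
\item Probe $X$. If this collides ($i\ge2$), make $X$ pending, return $Y$ to the pool, and end the round. In a blended round, return $R$ to the pool as well.
\item If Step 2 was silent ($i=0$, $j\ge2$), make $Y$ pending. If it was a success ($i=1$, $j\ge1$), probe $Y$, and make $Y$ pending if it collides.
\item (Blended rounds only.) If $i=0$, make $R$ pending. If $i=1$, then $R$ is nonempty; probe it, and make it pending if it collides.
\end{enumerate}
A region that is neither made pending nor returned has count zero and is discarded. A \defn{cycle} is an opening round together with the blended rounds that follow it, up to the next opening round.

\paragraph{Batches.}
Fix a small constant $\delta>0$ and a constant $\lambda_1>0.49$, both chosen in Section~\ref{sec:latency}. We use the binary \defn{tree algorithm} as a subroutine: a group transmits, and if it collides, its members flip fair coins and the two subgroups are resolved in turn. A batch, whose size is unknown, runs three phases.
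\begin{enumerate}[label=(\Alph*)]
\item Each member joins a sample with probability $\delta$, and the sample is resolved by the tree algorithm. If it had $m$ members, set $\hat n=m(1-\delta)/\delta$.
\item If $\hat n>0$, each remaining member picks a uniform label in $[0,\hat n]$, and the core runs with initial pool $[0,\hat n]$. It stops when $\lceil(1+\delta)\hat n/\lambda_1\rceil$ slots have passed, or when a cycle is about to start and the pool has size less than $\delta\hat n$, or when a draw cannot be filled.
\item Any members that are left are resolved by the tree algorithm.
\end{enumerate}

\paragraph{Admission control.}
Fix a large constant $r$. A new packet waits until it has heard $r$ consecutive silent slots. It then starts a batch with all other packets that reach this point in the same slot. All members transmit in the first slot of the batch, before Phase A. Afterwards, whenever the last $r-1$ slots were silent, the batch pauses for one slot in which all its undelivered members transmit.

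Thus $r$ consecutive silent slots occur only after every member is delivered. We count those $r$ slots as the end of the batch. Batches never overlap, and a batch that starts in slot $s$ consists of the waiting packets that arrived by slot $s-r$.

\paragraph{Algorithm highlights.}
An opening round is the beginning of the classical splitting algorithm~\cite{Gallager78,TM80}. The difference lies in how pending regions are treated. If $B$ has count two, then its slice $X$ has count $0$, $1$, or $2$ with probabilities about $0.518$, $0.403$, and $0.078$. A fresh region that is empty about as often has count $1$ with probability only $0.341$, and count at least $2$ with probability $0.142$. A blended round is therefore an opening round in which one half has been replaced by something better. The same pending region can serve in this way several times, since it survives whenever its slice is empty.

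\section{Potential Function}\label{sec:potential}

Let $\lambda=0.49$. We credit the algorithm $1$ for each delivery and charge it $\lambda$ for each slot. A pending region of count $N$ is an asset or a liability, and we value it at
\[
V(2)=0.5655,\quad V(3)=0.129,\quad V(4)=-0.230,\quad V(5)=-0.472,\quad V(N)=\frac{3-N}{2}\ \ (N\ge6).
\]
The potential is
\[
\Phi=\sum_{B\text{ pending}}V(N_B),
\]
where $N_B$ is the count of $B$. The counts are used only in the analysis. The \defn{gain} of a round is
\[
(\text{deliveries})-\lambda\cdot(\text{slots})+(\text{change in }\Phi).
\]
We will show that blended rounds have nonnegative expected gain (Lemma~\ref{lem:blended}) and that opening rounds have positive expected gain (Lemma~\ref{lem:opening}). Since $\Phi=0$ at both ends of a cycle, the throughput then exceeds $\lambda$. For all $N\ge2$ we have
\begin{equation}\label{eq:V}
V(N)\ge\frac{3-N}{2}\qquad\text{and}\qquad |V(N)|\le N-1 .
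\end{equation}

It helps to compare $V(2)$ with the classical algorithm. Repeated halving delivers a known pair in three more slots on average, for a value of $2-3\lambda=0.53$. Blending raises this to $0.5655$, and that difference is the source of the improvement.

\section{Throughput Analysis}\label{sec:throughput}

In this section the core runs forever, and the labels form a Poisson process of rate one on $[0,\infty)$. The \defn{history} is the feedback so far, including headers.

\subsection{What the history reveals}

\begin{lemma}\label{lem:poisson}
Condition on the history at the start of a round. The undelivered labels are then distributed as a rate-one Poisson process on the union of the pool and the pending regions, conditioned on each pending region having count at least two.
\end{lemma}
\begin{proof}
We use induction on rounds. A round involves only $X$, $Y$, and, if it is blended, $R$. Its feedback is a function of the counts of these regions. In a blended round we are also conditioning on $N_B\ge2$.

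If $i\ge2$, the feedback is two collisions, and this feedback occurs exactly when $i\ge2$. This event implies $N_B\ge2$ and places no condition on $Y$ or $R$. So $X$ is conditioned on having count at least two, and $Y$ and $R$ are unconditioned.

If $i\le1$, the feedback is equivalent to the values of $i$ and $\min(j,2)$ and, in a blended round with $i=1$, the value of $\min(N_R,2)\in\{1,2\}$. In a blended round with $i=0$, the condition $N_B\ge2$ says that $N_R\ge2$. In every case the total condition is a separate condition on each region, saying that its count was $0$, was $1$, or is at least $2$. Regions of the first two kinds are now empty, and those of the third kind are pending. The claim follows because a Poisson process is independent on disjoint regions.
\end{proof}

We use the lemma in two ways. First, consider a blended round, and condition on the history and on the counts of all currently pending regions. If $N_B=N$, then $i$ and $j$ are independent, $j$ is Poisson with mean $0.62$, and $i$ takes each value with probability
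\[
b_i=\binom Ni(0.28)^i(0.72)^{N-i}.
\]
Second, at the start of a cycle all undelivered labels are in the pool, and the pool carries an unconditioned Poisson process. The core refers to the pool only through order and size. So the pairs $(S,T)$, giving the numbers of deliveries and slots in successive cycles, are independent and identically distributed.

\subsection{Evolution of the potential function}

For $y>0$, let $p_N(y)=e^{-y}y^N/N!$ and $F(y)=\sum_{N\ge2}p_N(y)V(N)$. Define
\begin{align*}
\alpha_0(y)&=-0.98+0.49\,p_0(y)+1.49\,p_1(y)+F(y),\\
\alpha_1(y)&=-0.47+0.98\,p_0(y)+p_1(y)+F(y).
\end{align*}
The \defn{base gain} of a round is the part of its gain that comes from Steps 1--3. It leaves out Step 4 and the removal of $B$ from the stack.

\begin{lemma}\label{lem:base}
Let $Y$ have size $y$. Given $i$, the expected base gain is $\alpha_0(y)$ if $i=0$, is $\alpha_1(y)$ if $i=1$, and is $V(i)-0.98$ if $i\ge2$.
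\end{lemma}
\begin{proof}
If $i=0$, one slot is used when $j\le1$ and two otherwise. A packet is delivered when $j=1$, and $Y$ becomes pending when $j\ge2$. The expectation is $p_1-\lambda(2-p_0-p_1)+F=\alpha_0$.

If $i=1$, one slot is used when $j=0$ and three otherwise. The packet in $X$ is delivered, a second packet is delivered when $j=1$, and $Y$ becomes pending when $j\ge2$. The expectation is $1+p_1-\lambda(3-2p_0)+F=\alpha_1$.

If $i\ge2$, two slots are used and $X$ becomes pending.
\end{proof}

To evaluate $F(y)$ for $y\le0.7$, we bound its tail. For $N\ge6$, consecutive terms $p_N(N-3)/2$ have ratio $\frac{y}{N+1}\cdot\frac{N-2}{N-3}\le\frac2{15}$. Their sum is therefore at most $\frac32\cdot\frac{15}{13}\,p_6\le1.75\,p_6$, and
\begin{equation}\label{eq:F}
F(y)\ \ge\ 0.5655\,p_2+0.129\,p_3-0.230\,p_4-0.472\,p_5-1.75\,p_6 .
\end{equation}
Table~\ref{tab:poisson} lists the resulting bounds.

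\begin{table}[ht]
\centering
\begin{tabular}{lrrr}
\toprule
 & $y=0.59$ & $y=0.62$ & $y=0.68$\\
\midrule
$p_0$ & 0.5543273 & 0.5379444 & 0.5066170\\
$p_1$ & 0.3270531 & 0.3335256 & 0.3444996\\
$p_2$ & 0.0964807 & 0.1033929 & 0.1171298\\
$p_3$ & 0.0189745 & 0.0213679 & 0.0265494\\
$p_4$ & 0.0027987 & 0.0033120 & 0.0045134\\
$p_5$ & 0.0003303 & 0.0004107 & 0.0006138\\
$p_6$ & 0.0000325 & 0.0000424 & 0.0000696\\
\midrule
$F\ge$ & 0.056150 & 0.060195 & 0.068212\\
$\alpha_0\ge$ & & $-0.15926$ & $-0.15025$\\
$\alpha_1\ge$ & & $0.45090$ & $0.43919$\\
\bottomrule
\end{tabular}
\caption{Poisson probabilities, rounded to seven places. The last three rows follow from~\eqref{eq:F} and allow for the rounding.}
\label{tab:poisson}
\end{table}

\begin{lemma}\label{lem:blended}
Given the history and $N_B=N$, a blended round has nonnegative expected gain, for every $N\ge2$.
\end{lemma}
\begin{proof}
Let $g(N,i)$ be the expected gain given $i$. We add to the base gain the term $-V(N)$ for removing $B$, and the contribution of Step 4. If $i=0$, Step 4 restores $V(N)$. If $i=1$, it contributes $1-\lambda$ when $N=2$, and $V(N-1)-\lambda$ when $N\ge3$. By Lemma~\ref{lem:base} and Table~\ref{tab:poisson},
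\begin{align*}
g(N,0)&\ge-0.15926,\\
g(2,1)&\ge0.4509+0.51-V(2),\\
g(N,1)&\ge0.4509-0.49+V(N-1)-V(N) &&(N\ge3),\\
g(N,i)&=V(i)-V(N)-0.98 &&(i\ge2).
\end{align*}
We must show that $\sum_ib_i\,g(N,i)\ge0$. Table~\ref{tab:gain} does this for $N\le5$, using the integer weights $25^Nb_i=\binom Ni7^i18^{N-i}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{clrrrrrrr}
\toprule
$N$ & & $i=0$ & $i=1$ & $i=2$ & $i=3$ & $i=4$ & $i=5$ & weighted sum\\
\midrule
2 & weight & 324 & 252 & 49 & & & & \\
  & $g\ge$ & $-0.15926$ & $0.3954$ & $-0.98$ & & & & $>0.02$\\[2pt]
3 & weight & 5832 & 6804 & 2646 & 343 & & & \\
  & $g\ge$ & $-0.15926$ & $0.3974$ & $-0.5435$ & $-0.98$ & & & $>0.86$\\[2pt]
4 & weight & 104976 & 163296 & 95256 & 24696 & 2401 & & \\
  & $g\ge$ & $-0.15926$ & $0.3199$ & $-0.1845$ & $-0.621$ & $-0.98$ & & $>255$\\[2pt]
5 & weight & 1889568 & 3674160 & 2857680 & 1111320 & 216090 & 16807 & \\
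  & $g\ge$ & $-0.15926$ & $0.2029$ & $0.0575$ & $-0.379$ & $-0.738$ & $-0.98$ & $>11735$\\
\bottomrule
\end{tabular}
\caption{The gain of a blended round on a region of count $N\le5$.}
\label{tab:gain}
\end{table}

Now let $N\ge6$. By~\eqref{eq:V}, $V(i)-V(N)\ge(N-i)/2$ for $2\le i\le N$. Hence $g(N,1)\ge0.46$, $g(N,i)>0$ for $2\le i\le N-2$, and $g(N,i)\ge-0.98$ for $i\ge N-1$. Moreover,
\[
b_0=\frac{18}{7N}\,b_1\le\frac37\,b_1
\qquad\text{and}\qquad
b_N\le b_{N-1}=\Big(\frac7{18}\Big)^{N-2}b_1\le0.023\,b_1 .
\]
The expected gain is thus at least $b_1\big(0.46-\frac37\cdot0.16-2\cdot0.023\big)>0$.
\end{proof}

\begin{lemma}\label{lem:opening}
An opening round has expected gain at least $0.00025$.
\end{lemma}
\begin{proof}
Here the gain equals the base gain, and $i$ is Poisson with mean $0.59$. Write $p_N=p_N(0.59)$. By Lemma~\ref{lem:base}, the expected gain is
\[
p_0\,\alpha_0(0.68)+p_1\,\alpha_1(0.68)+F(0.59)-0.98\,(1-p_0-p_1).
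\]
By Table~\ref{tab:poisson}, this is at least
\[
-0.083288+0.143638+0.056150-0.116248=0.000252.\qedhere
\]
\end{proof}

\subsection{Bounding the length of a cycle}

To add up the gains, we need cycles to end quickly. Let $K$ be the number of rounds in a cycle. Let $\Psi_t=\sum_{B\text{ pending}}(N_B-1)$ after round $t$ of the cycle.

\begin{lemma}\label{lem:cycle}
There are constants $\theta,c,C>0$ such that $\E\big[e^{\theta\Psi_t}\mathbf 1_{K>t}\big]\le Ce^{-ct}$ for all $t\ge1$.
\end{lemma}
\begin{proof}
Consider a blended round with $N_B=N$. The region $Y$ adds at most $(j-1)^+$ to $\Psi$. The pending part of $B$ never gains packets, and its contribution drops by at least one if $1\le i\le N-1$. So the change in $\Psi$ is at most
\[
(j-1)^+-\mathbf 1_{1\le i\le N-1}.
\]
The two terms are independent. The first has mean $0.62-1+e^{-0.62}<0.16$ and has finite exponential moments. The indicator equals one with probability $1-0.72^N-0.28^N>0.4$. Hence there are $\theta,c>0$, independent of $N$, such that the conditional expectation of $e^{\theta(\Psi_{t+1}-\Psi_t)}$ is at most $e^{-c}$. This holds given the history and the pending counts, whenever $K>t$. It follows that
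\[
\E\big[e^{\theta\Psi_{t+1}}\mathbf 1_{K>t+1}\big]\le e^{-c}\,\E\big[e^{\theta\Psi_t}\mathbf 1_{K>t}\big].
\]
Finally, $\Psi_1$ is at most a Poisson variable with mean $1.27$, so $\E e^{\theta\Psi_1}$ is finite.
\end{proof}

\begin{theorem}\label{thm:throughput}
The core has throughput $\lambda^*=\E S/\E T>0.49$. For each $\lambda_1<\lambda^*$, it delivers at least $\lambda_1\ell$ packets in its first $\ell$ slots, except with probability $e^{-\Omega(\ell)}$.
\end{theorem}
\begin{proof}
Whether a cycle has a $t$th round is determined by the history before that round. By Lemmas~\ref{lem:blended} and~\ref{lem:opening}, the total gain of the first $\min(K,t)$ rounds therefore has expectation at least $0.00025$. This total equals
\[
S_t-\lambda T_t+\Phi_t\mathbf 1_{K>t},
\]
where $S_t$ and $T_t$ count the deliveries and slots in those rounds, and $\Phi_t$ is the potential after round $t$.

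By~\eqref{eq:V}, $|\Phi_t|\le\Psi_t$, so Lemma~\ref{lem:cycle} shows that the expectation of the last term tends to zero. The same lemma shows that $K$ has an exponential tail, and $S_t\le T_t\le4K$. Dominated convergence gives $\E S-\lambda\,\E T\ge0.00025$, so $\lambda^*>\lambda$.

For the second claim, choose $\lambda_2$ with $\lambda_1<\lambda_2<\lambda^*$. The cycles are independent and have exponential tails. By Chernoff bounds, the first $\lfloor\lambda_2\ell/\E S\rfloor$ cycles take at most $\ell$ slots and deliver at least $\lambda_1\ell$ packets, except with probability $e^{-\Omega(\ell)}$.
\end{proof}

\section{Latency Analysis}\label{sec:latency}

We now pass from an endless Poisson supply to finite batches, and then to arbitrary arrivals. Fix $\lambda_1$ with $0.49<\lambda_1<\lambda^*$. The constants $C$ and $c$ may change from line to line.

\subsection{Batch analysis}

We first record a bound for the tree algorithm on $m$ packets. It uses one slot, plus two for each collision. After each collision, both subgroups are nonempty with probability at least $1/2$, and this can happen at most $m-1$ times. So the number of collisions is dominated by a sum of at most $m$ geometric variables with mean $2$. Hence there is an absolute constant $\theta_0>0$ such that the running time $T_m$ satisfies
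\begin{equation}\label{eq:tree}
\E e^{\theta_0T_m}\le e^{m+1}.
\end{equation}

\begin{lemma}\label{lem:phaseB}
Suppose that Phase B is run with parameter $\hat n$ on a Poisson number of packets with mean $\hat n$. Then at most $2\delta\hat n$ packets remain afterwards, except with probability $Ce^{-c\hat n}$. The constants depend on $\delta$.
\end{lemma}
\begin{proof}
The labels form a rate-one Poisson process on $[0,\hat n]$. Extend it to $[0,\infty)$. Draws come from the left, so Phase B agrees with the unending core until it stops. We consider the three ways of stopping.

Suppose the time limit is reached. By Theorem~\ref{thm:throughput}, the unending core has by then delivered at least $(1+\delta)\hat n$ packets, except with exponentially small probability. It is also exponentially unlikely that $[0,\hat n]$ holds that many.

Suppose a draw cannot be filled. The current cycle began with a pool of size at least $\delta\hat n$, and each round draws at most $1.27$. So this cycle has at least $\delta\hat n/1.27$ rounds. At most $O(\hat n)$ cycles begin within the time limit. By Lemma~\ref{lem:cycle}, it is exponentially unlikely that any of them is so long.

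Otherwise Phase B stops between cycles, with a pool of size less than $\delta\hat n$. By Lemma~\ref{lem:poisson}, the number of remaining packets is then Poisson with mean less than $\delta\hat n$. It exceeds $2\delta\hat n$ with exponentially small probability.
\end{proof}

\begin{theorem}\label{thm:batch}
If $\delta$ is small enough and $r$ is large enough, then there are constants $\tau_0<1/0.49$ and $\theta,C>0$ such that the duration $D$ of a batch of $n$ packets satisfies $\E e^{\theta(D-\tau_0n)}\le C$ for every $n$.
\end{theorem}
\begin{proof}
Let $n'=n-m$ be the number of packets left after Phase A. Let $c$ be the constant of Lemma~\ref{lem:phaseB}, and let $\eta=\min(\delta,\sqrt{c/2})$. By a Chernoff bound, except with probability $e^{-\Omega(n)}$, we have $m\le(1+\delta)\delta n$, $\hat n\ge n/2$, and $|n'-\hat n|\le\eta\hat n$. Condition on such a value of $m$. Note that then $\hat n\le n$.

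By Stirling's formula, a Poisson variable with mean $\hat n$ equals $n'$ with probability at least
\[
\frac{e^{-(n'-\hat n)^2/\hat n}}{e\sqrt{n'}}\ \ge\ \frac{e^{-c\hat n/2}}{e\sqrt{n'}} .
\]
Condition the experiment of Lemma~\ref{lem:phaseB} on this event. We find that Phase B, run on exactly $n'$ packets, leaves at most $2\delta n$ of them, except with probability $e^{-\Omega(n)}$.

By~\eqref{eq:tree}, Phases A and C then take $O(\delta n)+O(1)$ slots, except with probability $e^{-\Omega(n)}$. Here the constants hidden in $O(\cdot)$ are absolute. Phase B takes at most $(1+\delta)n/\lambda_1+1$ slots. Admission control multiplies the total by at most $r/(r-1)$ and adds $r+1$. Since $\lambda_1>0.49$, we can fix $\delta$ and $r$ so that, for some $\tau_0<1/0.49$, the event $\mathcal E=\{D>\tau_0n+C\}$ has probability at most $Ce^{-cn}$.

It remains to bound the contribution of $\mathcal E$. We always have $\hat n\le n/\delta$, so Phase B always takes $O(n)$ slots. With~\eqref{eq:tree}, this gives $\E e^{\theta_1D}\le e^{Cn}$ for some $\theta_1>0$. For $\theta\le\theta_1/2$, the Cauchy--Schwarz and Jensen inequalities give
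\[
\E\big[e^{\theta D}\mathbf 1_{\mathcal E}\big]\le e^{Cn\theta/\theta_1}\,\Pr[\mathcal E]^{1/2}.
\]
This is bounded by a constant once $\theta$ is small enough.
\end{proof}

\subsection{Packet latency analysis}

Choose $\tau>\tau_0$ and $\lambda'>0.49$ with $\lambda'\tau<1$. By Theorem~\ref{thm:batch}, there is an $n_0$ such that
\begin{equation}\label{eq:large}
\E e^{\theta(D-\tau n)}\le1\qquad\text{for every batch of } n\ge n_0\text{ packets.}
\end{equation}
Each batch uses new random bits and is unaffected by later arrivals. So Theorem~\ref{thm:batch} and~\eqref{eq:large} hold conditionally on everything that happened before the batch began.

Let $A(s,\ell)$ be the number of arrivals in the $\ell$ slots beginning with slot $s$. In both cases of Theorem~\ref{thm:main}, for every $s$ and every $z\ge0$,
\begin{equation}\label{eq:arrivals}
\Pr\big[A(s,\ell)>\lambda'\ell+w+z\text{ for some }\ell\big]\le Ce^{-cz}.
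\end{equation}
For the adversary this event is impossible. For Poisson arrivals, apply a Chernoff bound and sum over $\ell$.

We group the batches into \defn{stretches}. A batch continues the current stretch if it has at least $n_0$ members and starts immediately after the previous batch ends. Any other batch starts a new stretch. Let $L(s)$ be the duration of the stretch that starts in slot $s$, or $0$ if there is none.

\begin{lemma}\label{lem:stretch}
There is a constant $C_1$ such that $\Pr[L(s)>C_1(w+z)]\le Ce^{-cz}$ for all $s$ and all $z\ge0$.
\end{lemma}
\begin{proof}
Let $L_b$ and $m_b$ be the total duration and total size of the first $b$ batches of the stretch. Hold both constant once the stretch ends. By~\eqref{eq:large}, $e^{\theta(L_b-\tau m_b)}$ is a supermartingale for $b\ge1$, and by Theorem~\ref{thm:batch} its mean is at most $C$. So, except with probability $Ce^{-\theta z}$, we have $L_b\le\tau m_b+z$ for all $b$.

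The members of the second and later batches arrived after slot $s-r$. The first batch either has fewer than $n_0$ members or does not immediately follow another batch. In the latter case all its members arrived in slot $s-r$, since an earlier arrival would have started a batch sooner. Therefore $m_b\le n_0+A(s-r,L_b+r)$. By~\eqref{eq:arrivals}, except with probability $Ce^{-cz}$,
\[
L_b\le\tau\big(n_0+\lambda'(L_b+r)+w+z\big)+z\qquad\text{for all }b.
\]
Since $\lambda'\tau<1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t$ and let $H=C_1(w+z)$. Apply Lemma~\ref{lem:stretch} to every slot $s$, with $z+|s-t|/(2C_1)$ in place of $z$, and take a union bound. Except with probability $Ce^{-cz}$,
\[
L(s)\le H+|s-t|/2\qquad\text{for all }s.
\]
If a stretch that started in slot $s$ is in progress at slot $t$, then $t-s\le L(s)$, so $L(s)\le2H$. While a packet is waiting, no gap between batches is longer than $r$ slots. A packet that arrives in slot $t$ joins the first batch that starts in slot $t+r$ or later. Batches last more than $r$ slots, so this is one of the first two batches to start after slot $t$. The packet is therefore delivered by the end of the second stretch to start after slot $t$. Applying the displayed bound to those two stretches shows that this takes $O(H+r)$ slots. This proves (ii).

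For (i), let $C_2$ be the constant in the delay bound just proved, and let $\ell=\lceil C_2(w+z)\rceil$. By (ii), the probability that some packet which arrived in slot $t-\ell-u$ is still present at slot $t$ is at most $Ce^{-c(z+u/C_2)}$. Sum this over $u\ge0$. Except with probability $Ce^{-cz}$, every packet present at slot $t$ arrived within the last $\ell+1$ slots. By~\eqref{eq:arrivals}, there are $O(w+z)$ such packets, again except with probability $Ce^{-cz}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Abramson} N. Abramson. The ALOHA system: another alternative for computer communications. In \emph{Proc.\ AFIPS Fall Joint Computer Conference}, 1970.

\bibitem{ARF} K. Andreev, P. Rybin, and A. Frolov. Unsourced random access. arXiv:2509.25074, 2025.

\bibitem{Survey} I. Banicescu, T. Chakraborty, S. Gilbert, and M. Young. A survey on adversarial contention resolution. arXiv:2403.03876, 2024.

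\bibitem{BGKKM} M. A. Bender, S. Gilbert, F. Kuhn, J. Kuszmaul, and M. M\'edard. Contention resolution for coded radio networks. In \emph{Proc.\ SPAA}, 2022.

\bibitem{Capetanakis} J. Capetanakis. Tree algorithms for packet broadcast channels. \emph{IEEE Trans.\ Inform.\ Theory}, 25(5), 1979.

\bibitem{CJP} Y.-J. Chang, W. Jin, and S. Pettie. Simple contention resolution via multiplicative weight updates. In \emph{Proc.\ SOSA}, 2019.

\bibitem{Chlebus} B. S. Chlebus. Randomized communication in radio networks. In \emph{Handbook of Randomized Computing}, 2001. arXiv:1801.00074.

\bibitem{CS} I. Cidon and M. Sidi. Conflict multiplicity estimation and batch resolution algorithms. \emph{IEEE Trans.\ Inform.\ Theory}, 34(1), 1988.

\bibitem{Gallager78} R. G. Gallager. Conflict resolution in random access broadcast networks. In \emph{Proc.\ AFOSR Workshop on Communication Theory and Applications}, 1978.

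\bibitem{Gallager85} R. G. Gallager. A perspective on multiaccess channels. \emph{IEEE Trans.\ Inform.\ Theory}, 31(2), 1985.

\bibitem{GPK} L. Georgiadis and P. Papantoni-Kazakos. A collision resolution protocol for random access channels with energy detectors. \emph{IEEE Trans.\ Commun.}, 30(11), 1982.

\bibitem{GL} L. A. Goldberg and J. Lapinskas. The instability of all backoff protocols. arXiv:2602.21315, 2026.

\bibitem{GSP} J. Goseling, \v{C}. Stefanovi\'c, and P. Popovski. Sign-compute-resolve for tree splitting random access. arXiv:1602.02612, 2016.

\bibitem{GFL} A. G. Greenberg, P. Flajolet, and R. E. Ladner. Estimating the multiplicities of conflicts to speed their resolution in multiple access channels. \emph{J.\ ACM}, 34(2), 1987.

\bibitem{Humblet} P. A. Humblet. On the throughput of channel access algorithms with limited sensing. \emph{IEEE Trans.\ Commun.}, 34(4), 1986.

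\bibitem{Massey} J. L. Massey. Collision-resolution algorithms and random-access communications. In \emph{Multi-User Communication Systems}, Springer, 1981.

\bibitem{Metcalfe} R. M. Metcalfe and D. R. Boggs. Ethernet: distributed packet switching for local computer networks. \emph{Commun.\ ACM}, 19(7), 1976.

\bibitem{MT81} V. A. Mikhailov and B. S. Tsybakov. Upper bound for the capacity of a random multiple access system. \emph{Problems Inform.\ Transmission}, 17(1), 1981.

\bibitem{Molle} M. L. Molle. On the capacity of infinite population multiple access protocols. \emph{IEEE Trans.\ Inform.\ Theory}, 28(3), 1982.

\bibitem{MH} J. Mosely and P. A. Humblet. A class of efficient contention resolution algorithms for multiple access channels. \emph{IEEE Trans.\ Commun.}, 33(2), 1985.

\bibitem{PTW} S. S. Panwar, D. Towsley, and J. K. Wolf. On the throughput of degenerate intersection and first-come first-served collision resolution algorithms. \emph{IEEE Trans.\ Inform.\ Theory}, 31(2), 1985.

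\bibitem{Pippenger} N. Pippenger. Bounds on the performance of protocols for a multiple-access broadcast channel. \emph{IEEE Trans.\ Inform.\ Theory}, 27(2), 1981.

\bibitem{TL} B. S. Tsybakov and N. B. Likhanov. Upper bound on the capacity of a random multiple-access system. \emph{Problems Inform.\ Transmission}, 23(3), 1987.

\bibitem{TM78} B. S. Tsybakov and V. A. Mikhailov. Free synchronous packet access in a broadcast channel with feedback. \emph{Problems Inform.\ Transmission}, 14(4), 1978.

\bibitem{TM80} B. S. Tsybakov and V. A. Mikhailov. Random multiple packet access: part-and-try algorithm. \emph{Problems Inform.\ Transmission}, 16(4), 1980.

\bibitem{VP} N. D. Vvedenskaya and M. S. Pinsker. Non-optimality of the part-and-try algorithm. In \emph{Abstracts of the International Workshop on Convolutional Codes and Multi-User Communication}, Sochi, 1983.

\bibitem{YG} Y. Yu and G. B. Giannakis. High-throughput random access using successive interference cancellation in a tree algorithm. \emph{IEEE Trans.\ Inform.\ Theory}, 53(12), 2007.

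\end{thebibliography}
\end{document}
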